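\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,noend]{algorithm2e}
\usepackage{hyperref}
\DontPrintSemicolon
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Short Proofs for Enumerating Minimal Multicuts and Multiway Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an undirected graph with a set of terminal pairs. Kurita and
Kobayashi showed that the minimal vertex sets separating all the pairs can be
enumerated in incremental polynomial time. We give a short, self-contained
proof. It rests on one observation: if a list of solutions is incomplete, then
an explicit formula applied to two of its members yields a missing one. No
distance between solutions and no enumeration of minimal separators is needed.
We also reprove their two results on multiway cuts with the same bounds:
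polynomial delay in the node case, and polynomial delay and space in the edge
case.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph with $n$ vertices and $m$ edges, and let $B$ be a
nonempty set of pairs of distinct vertices. The vertices occurring in $B$ are
the \emph{terminals}; they form a set $T$ of size $k$. A \emph{node multicut}
is a set $M\subseteq V\setminus T$ such that no component of $G-M$ contains a
pair of $B$. An \emph{edge multicut} is a set $M\subseteq E$ with the same
property. If $B$ consists of all pairs of terminals, one speaks of
\emph{multiway cuts}. The task is to list the inclusion-wise minimal cuts of
each kind without repetition. The \emph{delay} of an algorithm bounds the time
before its first output, between consecutive outputs, and after its last one.

For a single pair, polynomial delay is classical, both for
edges~\cite{Tsukiyama,PS} and for nodes (see~\cite{Takata}). Khachiyan et
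al.~\cite{Cuts} enumerated minimal edge multicuts in \emph{incremental
polynomial time}, where the wait for the next solution is polynomial in the
input size and the number of solutions already listed. Kurita and
Kobayashi~\cite{KK} then proved the following three theorems.

\begin{theorem}\label{thm:node}
Minimal node multiway cuts can be listed with delay $O(knm)$, and minimal edge
multiway cuts with delay $O(knm^2)$.
\end{theorem}

The algorithm behind Theorem~\ref{thm:node} stores all its solutions. For
edges this can be avoided, with a better delay.

\begin{theorem}\label{thm:edge}
Minimal edge multiway cuts can be listed with delay $O(knm)$ in polynomial
space.
\end{theorem}

Their most general result, and our main concern, allows arbitrary pairs.

\begin{theorem}\label{thm:main}
Minimal node multicuts can be listed in incremental polynomial time. More
precisely, once a nonempty family $\mathcal M$ of them has been generated, a
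further $O(|\mathcal M|\cdot\mathrm{poly}(n))$ time suffices to find one
outside $\mathcal M$ or to report that there is none.
\end{theorem}

The statement in~\cite{KK} speaks of a given family $\mathcal M$, and the proof
there takes $\mathcal M$ to be the family generated so far. We do the same, so
the algorithm keeps its memory between outputs. Our bound also holds for an
arbitrary family supplied one member at a time. For an arbitrary family handed
over all at once, with no stored state, we prove only
$O(|\mathcal M|^2\cdot\mathrm{poly}(n))$. We do not see a linear bound for that
variant in the argument of~\cite{KK} either, since it may scan $|\mathcal M|$
neighborhoods with up to $|\mathcal M|$ known members each.

The only earlier proof of Theorem~\ref{thm:main} that we know is the one
in~\cite{KK}. It traverses a graph on the solutions, and shows this graph to be
strongly connected by a distance function and a case analysis. Neighborhoods
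can be exponentially large, so they are generated through a reduction to
minimal separators and Takata's algorithm~\cite{Takata}. We replace all of this
with Lemma~\ref{lem:pair}, which builds a new solution from \emph{two} old
ones. Each pair of solutions has at most $n^2$ candidates, and the algorithm is
a plain loop over pairs. No external result is used.

Several ingredients are borrowed. Closing a list under a binary operation is a
known way to enumerate hyperplanes and circuits of
matroids~\cite{Seymour,Matroids} and maximal bicliques~\cite{Alexe}. Looking at
a minimal set that lies in no member of a family is the usual argument for
conformal hypergraphs~\cite{BD}; see~\cite{Schirneck} for its links to
enumeration. The operation of Section~\ref{sec:prelim} is a slight variant of
the move that Kurita and Kobayashi use for multiway cuts. What we believe to be
new is to perform this move at two leaves of a spanning tree, in two solutions,
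and to intersect the results.

For completeness we prove the other two theorems as well. For
Theorem~\ref{thm:node} we keep essentially the algorithm of~\cite{KK}, and
justify it by an induction in the style of proximity search~\cite{CU}. For
Theorem~\ref{thm:edge} we replace their reverse search by the backtracking used
for $s$-$t$ cuts~\cite{Tsukiyama,PS}, applied to one terminal after another.

\section{Preliminaries}\label{sec:prelim}

As in~\cite{KK}, the graph $G$ is simple and connected, so $n=O(m)$. Families
of vertex sets are stored in tries, where a lookup or an insertion takes $O(n)$
time. A family \emph{covers} a set $F$ if some member of the family contains
$F$.

The following notation applies to any graph. We write $N(\cdot)$ for the open
neighborhood of a vertex or a vertex set. A \emph{component of a vertex set}
$A$ is the vertex set of a component of the subgraph induced by $A$. Two
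vertices, possibly equal, are \emph{joined in $A$} if they lie in one component
of $A$. Let $C(A,v)$ be the component of $A$ containing $v$, with
$C(A,v)=\emptyset$ if $v\notin A$. For vertices $u$ and $v$, put
\[
  A^{u,v}=(A\setminus N(u))\cup C(A,v)\cup\{u\}.
\]
Thus we insert $u$ and discard those of its neighbors that are outside the
component of $v$.

\begin{lemma}\label{lem:reroute}
If two vertices other than $u$ are joined in $A^{u,v}$, then they are joined
in $A$.
\end{lemma}

\begin{proof}
All vertices of $A^{u,v}$ other than $u$ belong to $A$. The neighbors of $u$ in
$A^{u,v}$ lie in $C(A,v)$, so a path through $u$ can be rerouted through this
component.
\end{proof}

\section{Incremental polynomial time enumeration by combining two multicuts}
\label{sec:multicut}

In this section we prove Theorem~\ref{thm:main}. Let $W=V\setminus T$. We
assume that $W$ is a node multicut, as otherwise there is none.

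We first bypass the terminals, in the standard way for vertices that cannot be
deleted. For $x\in W$, let $T_x$ be the set of terminals joined to $x$ in
$T\cup\{x\}$. Let $H$ be the graph on $W$ in which distinct $x$ and $y$ are
adjacent if $\{x,y\}\in E$ or $T_x\cap T_y\neq\emptyset$. A \emph{conflict} is
a set $\{x,y\}\subseteq W$, where $x=y$ is allowed, such that $s\in T_x$ and
$t\in T_y$ for some $\{s,t\}\in B$. For the rest of this section, the notation
of Section~\ref{sec:prelim} refers to $H$. Call $A\subseteq W$ \emph{free} if
no component of $A$ contains a conflict.

\begin{lemma}\label{lem:free}
A set $A\subseteq W$ is free if and only if $W\setminus A$ is a node multicut.
\end{lemma}

\begin{proof}
Suppose that $G[A\cup T]$ has an $s$-$t$ path with $\{s,t\}\in B$. Let
$x_1,\dots,x_r$ be its non-terminals in order; $r\ge1$ because $W$ is a
multicut. They form a path in $H[A]$, with $s\in T_{x_1}$ and $t\in T_{x_r}$.
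So $A$ is not free.

Conversely, in $G[A\cup T]$ every $x\in A$ has a path to each vertex of $T_x$,
and hence to each of its neighbors in $H[A]$. A conflict within a component of
$A$ therefore gives a path in $G[A\cup T]$ between a pair of $B$.
\end{proof}

It remains to list the maximal free sets. The empty set is free, and so is
every subset of a free set. Hence one greedy pass over $W$ extends any free set
$X$ to a maximal free set $\mu(X)$. The next lemma says where to look for a new
one.

\begin{lemma}\label{lem:pair}
Let $\mathcal A$ be a nonempty family of free sets that does not cover every
free set. Then there are $A,D\in\mathcal A$ and $u,v\in W$ such that
\[
  X=A^{u,v}\cap D^{v,u}
\]
is free and is not covered by $\mathcal A$. Here $A=D$ and $u=v$ are allowed.
\end{lemma}

\begin{proof}
Let $F$ be an inclusion-wise minimal free set not covered by $\mathcal A$. It
is nonempty; let $K$ be one of its components. If $|K|\ge2$, let $u$ and $v$ be
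distinct leaves of a spanning tree of $H[K]$. If $|K|=1$, let $u=v$ be its
vertex. By minimality there are $A,D\in\mathcal A$ with
$F\setminus\{u\}\subseteq A$ and $F\setminus\{v\}\subseteq D$.

The neighbors of $u$ in $F$ lie in $K\setminus\{u\}$, which is either empty or
a connected subset of $A$ containing $v$. So they lie in $C(A,v)$, and
$F\subseteq A^{u,v}$. Symmetrically, $F\subseteq D^{v,u}$. Thus $F\subseteq X$,
and $X$ is not covered.

Suppose that a component of $X$ contains a conflict $Q$. If $u\notin Q$, then
Lemma~\ref{lem:reroute} puts $Q$ in a component of the free set $A$, which is
impossible. So $u\in Q$, and symmetrically $v\in Q$. If $u\ne v$, this gives
$Q=\{u,v\}$. If $u=v$, then $v\notin A$ because $F$ is not covered; hence
$C(A,v)=\emptyset$, the vertex $u$ is isolated in $X$, and $Q=\{u\}$. In both
cases $Q\subseteq K$, although $F$ is free. This contradiction shows that $X$
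is free.
\end{proof}

Algorithm~\ref{alg:closure} closes a list under this operation.

\begin{algorithm}[ht]
\caption{Listing the minimal node multicuts.}\label{alg:closure}
Start a list $A_1,A_2,\dots$ with the single entry $A_1=\mu(\emptyset)$\;
\For{$i=1,2,\dots$, as long as $A_i$ exists}{
  Output $W\setminus A_i$\;
  \ForEach{$j\le i$ and $u,v\in W$}{
    $X\gets A_i^{u,v}\cap A_j^{v,u}$\;
    \lIf{$X$ is free and $\mu(X)$ is not in the list}{append $\mu(X)$}
  }
}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The entries of the list are distinct maximal free sets, so the algorithm halts.
The formula for $X$ is unchanged when $(A,u)$ and $(D,v)$ are exchanged. Hence
the final list covers every free set $A^{u,v}\cap D^{v,u}$ formed from two of
its entries. By Lemma~\ref{lem:pair} it covers every free set, and so it
contains every maximal one. By Lemma~\ref{lem:free}, each minimal node multicut
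is output exactly once.

The graph $H$ and the conflicts can be computed in $O(n^4)$ time. Forming $X$
and testing it take $O(n^2)$ time, and computing $\mu(X)$ takes $O(n^3)$. After
its $i$th output the algorithm examines at most $in^2$ sets $X$, and then
outputs again or halts. With $i=|\mathcal M|$, this takes $O(|\mathcal M|n^5)$
time.
\end{proof}

The origin of the solutions plays no role. If they are supplied one at a time,
put the complement in $W$ of the $i$th one at position $i$ of the list, moving
it if it is already present, and run round $i$. Afterwards either $A_{i+1}$
gives a missing solution, or the list has just $i$ entries and is complete by
Lemma~\ref{lem:pair}. Running all these rounds on a family given at once takes
$O(|\mathcal M|^2n^5)$ time.

\section{Polynomial delay enumeration for node multiway cuts}\label{sec:node}

For multiway cuts, one known solution at a time is enough. From now on $B$
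consists of all pairs from $T=\{t_1,\dots,t_k\}$, and the notation of
Section~\ref{sec:prelim} refers to $G$. Call a set $A$ \emph{good} if
$T\subseteq A\subseteq V$ and no two distinct terminals are joined in $A$. The
minimal node multiway cuts are the complements of the maximal good sets. We
assume that $T$ is good, as otherwise there is no solution.

\begin{lemma}\label{lem:single}
Let $\mathcal A$ be a nonempty family of maximal good sets. Suppose that it
covers every good set of the form $A^{u,t}$ with $A\in\mathcal A$,
$u\in V\setminus T$ and $t\in T$. Then $\mathcal A$ contains every maximal good
set.
\end{lemma}

\begin{proof}
Let $D$ be a maximal good set, and let $Z$ be the union of its components that
contain a terminal. Grow a set $F$ from $T$ to $Z$, each time adding a vertex
of $Z$ that has a neighbor in $F$. Every component of $F$ then contains a
terminal. We show by induction that $F$ is always covered. This is clear for
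$F=T$.

Suppose that $F\subseteq A\in\mathcal A$. Let $u$ be the next vertex, and let
$t$ be the terminal joined to $u$ in $D$. Each neighbor of $u$ in $F$ is joined
in $F$ to a terminal, which must be $t$ because $D$ is good. These neighbors
therefore lie in $C(A,t)$, and $F\cup\{u\}\subseteq A^{u,t}$. In particular
$A^{u,t}$ contains $T$, so it is good by Lemma~\ref{lem:reroute}. Hence it is
covered, and so is $F\cup\{u\}$.

Thus $Z\subseteq A$ for some $A\in\mathcal A$. If there were a vertex
$x\in A\setminus D$, then by maximality $D\cup\{x\}$ would contain a path
between distinct terminals. All its vertices except $x$ would lie in $Z$, so it
would lie in the good set $A$. Hence $A\subseteq D$, and $A=D$ by the
maximality of $A$.
\end{proof}

For the time bound we need the linear-time greedy extension of~\cite{KK}, whose
proof we include.

\begin{lemma}\label{lem:extend}
A good set $A$ can be extended to a maximal good set $\mu(A)$ in $O(m)$ time.
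\end{lemma}

\begin{proof}
For each terminal $t$, label the vertices of $C(A,t)$ with $t$. Scan the
vertices $x\notin A$. If the neighbors of $x$ carry two different labels, skip
$x$. Otherwise add $x$ to $A$; if a label occurs among its neighbors, spread it
by a search from $x$ through the unlabeled vertices of $A$. The labels keep
describing the components of the terminals, so $A$ stays good. They never
change, so a skipped vertex cannot be added later. Each adjacency list is read
at most twice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:node}]
Modify Algorithm~\ref{alg:closure} as follows. Start with $A_1=\mu(T)$. In
round $i$, output $V\setminus A_i$; then, for each good set $X=A_i^{u,t}$ with
$u\in V\setminus T$ and $t\in T$, append $\mu(X)$ if it is new. By
Lemma~\ref{lem:single}, every solution is output. A round handles at most $kn$
sets, each in $O(m)$ time. The claim about edge multiway cuts follows from
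Theorem~\ref{thm:edge}, which is proved next.
\end{proof}

\section{Polynomial space enumeration for edge multiway cuts}\label{sec:edge}

A \emph{terminal partition} is a partition $(C_1,\dots,C_k)$ of $V$ into
connected sets with $t_i\in C_i$. Its \emph{cut} is the set of edges between
different parts. We use the same correspondence as~\cite{KK}.

\begin{lemma}\label{lem:partition}
Taking the cut is a bijection from the terminal partitions to the minimal edge
multiway cuts.
\end{lemma}

\begin{proof}
Deleting the cut of a terminal partition leaves exactly the components $C_i$,
and restoring any one edge connects two terminals. So the cut is a minimal
multiway cut, and it determines the partition.

Conversely, let $M$ be a minimal edge multiway cut. Restoring any edge of $M$
connects two terminals, so that edge runs between two of the $k$ components of
$G-M$ that contain a terminal. No edge of $G$ leaves the union of these
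components. As $G$ is connected, they form a terminal partition with cut $M$.
\end{proof}

Algorithm~\ref{alg:split} chooses $C_1,\dots,C_k$ in this order. In a call
$\mathtt{Split}(i,U,S,X)$, the connected parts $C_1,\dots,C_{i-1}$ are fixed
and $U$ is the rest of $V$. We maintain these invariants:
\begin{itemize}
\item $U\cap T=\{t_i,\dots,t_k\}$, and every component of $U$ contains a
terminal;
\item $S\subseteq U$ is connected, $S\cap T=\{t_i\}$, and
$t_{i+1},\dots,t_k\in X$.
\end{itemize}
The \emph{targets} of the call are the terminal partitions that begin with the
fixed parts and satisfy $S\subseteq C_i$ and $C_i\cap X=\emptyset$. The initial
call is $\mathtt{Split}(1,V,\{t_1\},\{t_2,\dots,t_k\})$, for which every
terminal partition is a target.

\begin{algorithm}[ht]
\caption{$\mathtt{Split}(i,U,S,X)$.}\label{alg:split}
Add to $S$ every component of $U\setminus S$ that contains no
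terminal\label{ln:absorb}\;
\lIf{$S\cap X\neq\emptyset$}{\Return}\label{ln:test}
\eIf{there is a vertex $v\in(N(S)\cap U)\setminus X$}{
  $\mathtt{Split}(i,U,S,X\cup\{v\})$\label{ln:exclude}\;
  $\mathtt{Split}(i,U,S\cup\{v\},X)$\;
}{
  $C_i\gets S$\;
  \lIf{$i=k$}{output the cut of $(C_1,\dots,C_k)$}
  \lElse{$\mathtt{Split}(i+1,U\setminus S,\{t_{i+1}\},\{t_{i+2},\dots,t_k\})$}
}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
While $i$ is unchanged, each recursive call enlarges $S\cup X$. So the
recursion has depth at most $kn$, and it uses $O(kn^2)$ space.

We check that each call lists its targets exactly once. A component $K$ added
in line~\ref{ln:absorb} has a neighbor in $S$, since otherwise it would be a
component of $U$ without a terminal. In any target, a part $C_j$ with $j>i$ is
a connected subset of $U\setminus S$ containing a terminal, so it misses $K$.
Hence $K\subseteq C_i$. Line~\ref{ln:absorb} thus preserves the invariants and
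the targets, and line~\ref{ln:test} rejects only calls without targets. If a
vertex $v$ is then found, it is not a terminal, and the two recursive calls
divide the targets according to whether $v\in C_i$. If none is found,
connectivity forces $C_i=S$. By line~\ref{ln:absorb}, every component of
$U\setminus S$ contains a terminal. This gives the invariant for the next call
when $i<k$, and gives $U=S$ when $i=k$. By Lemma~\ref{lem:partition}, the
algorithm is correct.

Call an invocation \emph{live} if it passes line~\ref{ln:test}. A call that
starts a new terminal is live, because its $X$ contains only later terminals. A
call made in line~\ref{ln:exclude} is live, because it adds nothing to $S$ and
$v\notin S$. So the initial call is live, and every live call either outputs or
has a live first child. An output therefore follows within $kn$ calls of
entering any live call. After an output, the algorithm returns through at most
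$kn$ calls, making at most one rejected call from each, before it enters a new
live call or halts. Each call takes $O(m)$ time apart from its recursive calls,
so the delay is $O(knm)$.
\end{proof}

\end{document}
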